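# Nonlinear instability in the energy norm for the 3D rotating Boussinesq equations near stably stratified Couette flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Boussinesq equations with rotation on $\mathbb T\times\mathbb R\times\mathbb T$, near Couette flow with a stable vertical stratification. In the Rayleigh-stable regime the linearized evolution is bounded uniformly in the Reynolds number $\mathbf{Re}$, and Huang, Luo, Sun, Wu and Xu proved nonlinear stability for perturbations slightly smaller than $\mathbf{Re}^{-2/3}$. We prove that the flow is nevertheless nonlinearly unstable in the energy norm as $\mathbf{Re}\to\infty$. This holds for every stable stratification and every Rayleigh-stable rotation rate, including the Keplerian one. There are compactly supported perturbations of size $\mathbf{Re}^{-1/5}$ in every Sobolev space whose $L^2$ norm grows by the factor $\mathbf{Re}^{1/100}$. There are also perturbations that tend to zero in every Sobolev space and reach arbitrarily large energy. In the construction, a sheared gravity wave amplifies short waves, their viscous decay leaves behind a vorticity wave tilted against the shear, and this wave draws energy from the Couette flow.

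## 1. Introduction

We consider the Boussinesq system for a rotating fluid,
$$
\partial_tV+V\cdot\nabla V-\nu\Delta V+\nabla P+\beta e_3\times V=\Theta e_3,\qquad \partial_t\Theta+V\cdot\nabla\Theta=\nu\Delta\Theta,\qquad \nabla\cdot V=0 . \tag{1.1}
$$
Here $\nu=\mathbf{Re}^{-1}$ is both the viscosity and the diffusivity, and $\beta$ is the Coriolis parameter. The Couette flow $V_s=(y,0,0)$ with the temperature $\Theta_s=1+\alpha^2z$, $\alpha>0$, is a steady solution. Put $u=V-V_s$, $\theta=-(\Theta-\Theta_s)/\alpha$ and $U=(u,\theta)$. On $\mathbb T\times\mathbb R\times\mathbb T$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$, the perturbation solves
$$
\begin{gathered}
\partial_tU+y\partial_xU+u\cdot\nabla U+\mathbb MU+(\nabla p,0)=\nu\Delta U,\qquad \nabla\cdot u=0,\\
\mathbb MU=\big((1-\beta)u_2,\ \beta u_1,\ \alpha\theta,\ -\alpha u_3\big).
\end{gathered}\tag{1.2}
$$
We assume Rayleigh's stability condition
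$$B_\beta:=\beta(\beta-1)>0 .$$
The Keplerian shear of an accretion disk corresponds to $\beta=4/3$.

### 1.1 Background and motivation

The transition threshold problem [22, 4] has two halves. One is to show that perturbations smaller than some power $\nu^\gamma$ remain under control. The other is to show that larger perturbations, still vanishing with $\nu$, do not.

#### 1.1.1 Known stability results

For the 3D Navier–Stokes equations, Bedrossian, Germain and Masmoudi [4] obtained $\gamma\le3/2$, and Wei and Zhang [24] obtained $\gamma\le1$. In that problem the linear lift-up effect already amplifies the velocity by a factor $\nu^{-1}$.

Stable rotation removes the lift-up effect. After [16, 11], Li, Sun, Wang, Wei and Zhang [18] reached $\gamma\le5/6$ for rotating Couette flow. Yao [25] treated vertical stratification without rotation.

The closest work is that of Huang, Luo, Sun, Wu and Xu [15] on (1.2). Their Theorem 1.1 implies that, whenever $B_\beta>0$, solutions of the linearized system satisfy
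$$\sup_{t\ge0}\|U(t)\|_{L^2}\le C\|U_{\rm in}\|_{H^3},\qquad C\text{ independent of }\nu. \tag{1.3}$$
Their nonlinear theorem assumes $B_\beta>1/4$ and $B_\beta\neq\alpha^2$. It gives the analogous bound, with $H^{N+1}$ on the right and $N\ge4$, for data of size at most $\delta\nu^{2/3}(1+|\log\nu|)^{-1-a_0}$, where $0<a_0<1/2$.

These results leave open whether the energy bound needs any $\nu$-dependent smallness at all.

#### 1.1.2 Known instability results

Near two-dimensional Couette flow one knows growth of the nonzero vorticity modes for rough data [17], growth in Gevrey norms [12], and growth of the vorticity under stratification [3]. These results concern norms stronger than the energy.

Whether Rayleigh-stable shear can release energy to small perturbations has long been debated in astrophysics [2, 8]. For the stratified system, simulations show a finite-amplitude "zombie vortex" instability [20], whose early stage has been analyzed by formal asymptotics [23]. We know of no earlier proof that small smooth solutions of (1.2) can gain energy by an unbounded factor.

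### 1.2 Summary of main result

A *Leray solution* of (1.2) is a weak solution in $L^\infty_{\rm loc}L^2\cap L^2_{\rm loc}H^1$ that satisfies the energy inequality. Such solutions exist globally, and they agree with the smooth solution as long as the latter exists.

**Theorem 1.1 (Nonlinear instability).** *Let $\alpha>0$ and $B_\beta>0$. There are positive constants $\nu_0,c,C_0,C_1,\dots$ with the following property. For $0<\nu\le\nu_0$ and $1\le W\le\nu^{-2/5}$ there is a smooth datum $U_{\rm in}$, with divergence-free velocity and supported in $\{|y|\le W+5\}$, such that*
$$\|U_{\rm in}\|_{W^{N,\infty}}\le C_N\,\nu^{1/5}\qquad\text{for every }N\ge0,$$
*and every Leray solution of (1.2) with this datum satisfies*
$$\sup_{0\le t\le\nu^{-1/5}}\|u(t)\|_{L^2(|y|\le\ell)}\ge c\,\nu^{19/100}\,\ell^{1/2}\qquad\text{for every }1\le\ell\le W.$$

Taking $\ell=W=\varepsilon^2\nu^{-2/5}$ gives the following consequence.

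**Corollary 1.2.** *For $0<\nu\le\nu_0$ and $\nu^{1/5}\le\varepsilon\le1$ there is a smooth compactly supported datum with $\|U_{\rm in}\|_{H^N}\le C_N'\varepsilon$ for every $N$, such that every Leray solution satisfies*
$$\sup_{t\ge0}\|u(t)\|_{L^2}\ge c\,\nu^{-1/100}\varepsilon .$$
*In particular, for $\varepsilon=\nu^{1/200}$ the data tend to zero in every $H^N$ as $\nu\to0$, while $\sup_t\|u(t)\|_{L^2}\to\infty$.*

**Remark 1.3.** (1) By (1.3), the growth is purely nonlinear. It rules out any neighborhood of stability that is independent of $\mathbf{Re}$, even from $H^N$ to $L^2$ with $N$ arbitrarily large.

(2) Let $\gamma_E$ be the infimum of the exponents $\gamma$ such that, for some $N$ and $C$ and all small $\nu$, the condition $\|U_{\rm in}\|_{H^N}\le\nu^\gamma$ implies $\sup_t\|U\|_{L^2}\le C\|U_{\rm in}\|_{H^N}$. Then $\gamma_E\ge1/5$ for all $\alpha,B_\beta>0$. In the parameter range of [15] we obtain $1/5\le\gamma_E\le2/3$.

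(3) We do not claim that the exponents are sharp, and we prove nothing about turbulence or the final fate of the solution. The pointwise size guaranteed by the theorem is $\nu^{19/100}$. The large energy in Corollary 1.2 comes from amplification throughout a wide slab.

### 1.3 The instability mechanism

Put $L=\nu^{-1/5}$. The growth takes place in four stages.

1. *A primary wave steepens.* A $z$-independent gravity wave of amplitude $L^{-1}$ is an exact solution. The shear makes its gradient of order one at times $t\sim L$.

2. *Short waves grow.* Waves of vertical frequency $R\sim\nu^{-1/2}$ are then parametrically unstable, for all $\alpha$ and $B_\beta$ (Lemma 3.1). They start at size $e^{-cL}$, so they are invisible in every Sobolev norm.

3. *They decay and leave vorticity behind.* Further steepening increases their viscous damping, so their amplitude peaks at a time $t_*$. Their mean Reynolds stress is proportional to their dissipation and cannot vanish (Lemma 3.2). We modulate their envelope so that this stress creates the vorticity $\cos(x+(L-t)y)$, with amplitude $L^{-0.95}$.

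4. *The shear amplifies that vorticity.* At $t=L$ the velocity of this mode is as large as its vorticity. This is Orr's mechanism [21].

The short waves have large gradients, and the only available stability estimate loses a factor $\exp(L^{1.33}\log L)$. We therefore solve a truncated two-scale system in analytic norms, with error $\exp(-cL^{4/3})$. The last stage is not perturbative, and we treat it with a test function.

Several ingredients have precedents. Parametric instability of internal waves is classical [13], and rigorous results for plane waves in a fluid at rest are in [6, 5]. The short-wave equations are of the type introduced in [19]. Phases coupled to the mean flow appear in [1, 9], and mean-flow forcing by dissipating waves is a basic principle of wave–mean flow theory [1]. Amplification of a tiny high-frequency layer by a coarser one is used in [10], and transfer from high to low frequencies in [7]. Beating a crude growth bound with a very accurate approximate solution is Grenier's method [14]. Feedback between nonlinearity and transient growth was proposed heuristically in [22, 8].

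Section 2 fixes the notation, and section 3 contains the linear analysis. Section 4 deduces Theorem 1.1 from the existence of an approximate solution, which is constructed in sections 5 and 6.

## 2. Preliminaries

### 2.1 Notation

Throughout, $\nu$ is small. Implicit constants depend only on $\alpha$, $\beta$ and the number of derivatives involved. We set
$$
\begin{gathered}
L=\nu^{-1/5},\qquad \tau=L^{0.945},\qquad D=L^{1/2}\log L,\qquad K=L^{4/3},\\
a=L^{-1.67},\qquad q=a^2\tau^2L^{1/2}=L^{-0.95},\\
t_*=L-\tau,\qquad t_1=t_*-D,\qquad t_2=t_*+D,\qquad t_3=L-L^{1/5}.
\end{gathered}
$$
A quantity is *negligible* if it is $O(L^{-j})$ for every $j$. A function is *exponentially small* if it and each of its spatial derivatives are uniformly $O(e^{-cK})$.

We use the coordinate $X=x-ty$. In the variables $(X,y)$ the horizontal gradient is $\nabla_L=(\partial_X,\partial_y-t\partial_X)$, and its symbol is $i\xi_t$ with $\xi_t=(k,\eta-kt)$. The operators $\Delta_L$, $\operatorname{div}_L$ and $\operatorname{curl}_L$ are the corresponding horizontal ones.

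Fix $g_0\in C_c^\infty(-1,1)$ with $0\le g_0\le1$ and $g_0=1$ on $[-\frac12,\frac12]$. Let $g$ be the convolution of $g_0(\cdot/W)$ with the Gaussian density of variance $1/K$. Uniformly in $W\geq1$,
$$\int(1+|\eta|)^je^{|\eta|/L}|\hat g(\eta)|\,d\eta\lesssim_j1 .\tag{2.1}$$

### 2.2 Functional spaces

Let $f(X,y,\phi)$ be periodic in $X$ and $\phi$, with dual variables $(k,\eta,m)$. Put $d=1+|k|+|\eta|/L+|m|$. Given a radius $\rho=\rho(t)>0$ and a time interval $I$, define
$$
\|f\|_j=\sum_{k,m}\int d^je^{\rho d}|\hat f|\,d\eta,\qquad \|f\|_{j,I}=\sum_{k,m}\int\sup_{t\in I}\big(d^je^{\rho(t)d}|\hat f(t)|\big)\,d\eta .
$$
For functions independent of $y$, the measure $d\eta$ is replaced by the unit mass at $0$.

Both norms are submultiplicative for $j\ge0$, and $\|\nabla_Lf\|_j\lesssim L\|f\|_{j+1}$ for $t\le L$. A function of $(t,X)$ that is bounded and holomorphic for $|\operatorname{Im}X|\le2\rho_0$ has bounded norms at every radius $\rho\le\rho_0$.

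We write $\Pi$ for the Fourier projection onto $|k|,|m|\le K$, $|\eta|\le KL$.

## 3. Linear analysis around a sheared wave

### 3.1 The two-scale equations

Let $R$ be a positive integer and $n_0=12$. We look for solutions of the form
$$U=\bar U(t,X,y)+U'(t,X,y,\phi),\qquad \phi=R\big(z+n_0y-\zeta(t,X,y)\big),\tag{3.1}$$
where $U'$ has zero mean in $\phi$. The mean in $\phi$, which is also the mean in $z$, is denoted by $\langle\cdot\rangle$.

Write $\bar U=(\bar u,\operatorname{Re}\psi,\operatorname{Im}\psi)$, where $\bar u$ is horizontal, and put $\omega=\operatorname{curl}_L\bar u$. We require the phase $\phi$ to be transported by the mean flow. With $v=(U_1',U_2')$ and $\theta'=U_4'$, this requirement and the mean of (1.2) read
$$
\begin{aligned}
(\partial_t-\nu\Delta_L)\omega&=-\operatorname{curl}_L\operatorname{div}_L\big(\bar u\otimes\bar u+\langle v\otimes v\rangle\big),\\
(\partial_t-\nu\Delta_L-i\alpha)\psi&=-\bar u\cdot\nabla_L\psi-\operatorname{div}_L\langle v(U_3'+i\theta')\rangle,\\
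\partial_t\zeta&=-\bar u\cdot\nabla_L\zeta+\operatorname{Re}\psi+n_0\bar u_2 .
\end{aligned}\tag{3.2}
$$
The velocity $\bar u$ is given by the Biot–Savart law. On the mode $k=0$ this means $\bar u_2=0$, and the first equation, with one factor $\partial_y$ removed, determines $\bar u_1$.

Define
$$\mathbf n=n_0e_2-\nabla_L\zeta,\qquad G=\mathbf n+R^{-1}\partial_\phi^{-1}\nabla_L .$$
On functions with zero mean in $\phi$, the physical gradient is $R(G,1)\partial_\phi$. Incompressibility therefore means $U_3'=-G\cdot v$, and the remaining unknown is $Z=(v,\theta')$. Put
$$
\begin{aligned}
F&=v\cdot\nabla_L\bar U+\mathbb MU'+(1-\langle\cdot\rangle)\big[v\cdot\nabla_LU'-(\partial_\phi^{-1}\operatorname{div}_Lv)\,\partial_\phi U'\big],\\
H&=(F_1,F_2,F_3)+v\cdot\nabla_L(\bar U_1,\bar U_2,\bar U_3)+v_2e_1 .
\end{aligned}
$$
With $\pi=R\partial_\phi(p-\langle p\rangle)$, the oscillating part of (1.2) becomes
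$$
\begin{gathered}
\partial_tZ+\bar u\cdot\nabla_LZ+(F_1,F_2,F_4)+(G\pi,0)=\nu R^2(1+G\cdot G)\partial_\phi^2Z,\\
(1+G\cdot G)\pi=-(G,1)\cdot H .
\end{gathered}\tag{3.3}
$$
The second line is the divergence of the momentum equation. It uses the identity $\operatorname{div}\big((\partial_t+\bar V\cdot\nabla)u'\big)=\operatorname{div}(u'\cdot\nabla\bar V)$, where $\bar V$ is the total mean velocity and $u'=(v,U'_3)$.

Conversely, (3.3) implies the oscillating part of the third momentum equation. Indeed, if $\mathcal E$ is the oscillating residual of the momentum equation, then
$$R\partial_\phi\big(G\cdot(\mathcal E_1,\mathcal E_2)+\mathcal E_3\big)=\operatorname{div}\mathcal E .\tag{3.4}$$

### 3.2 The frozen problem

Fix $\sigma\ge0$ and put $n=n_0+\sigma\cos\vartheta$. With a dot denoting $\alpha\partial_\vartheta$, consider
$$\dot v_1=(\beta-1)v_2,\qquad \big((1+n^2)v_2\big)^{\textstyle\cdot}=-\beta v_1+\alpha n\theta',\qquad \dot\theta'=-\alpha n_0v_2 .\tag{3.5}$$

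**Lemma 3.1.** *There are $\sigma_1,\lambda_0>0$ such that for $\sigma\ge\sigma_1$ the Floquet multipliers of (3.5) are $1$ and $-e^{\pm2\pi\lambda(\sigma)/\alpha}$. The function $\lambda$ is smooth, and $\lambda_0\le\lambda(\sigma)\lesssim\sigma$.*

*Proof.* The quantity $\alpha n_0v_1+(\beta-1)\theta'$ is conserved, which gives the multiplier $1$. On the plane where it vanishes, $(v_1,v_2,\theta')=((\beta-1)\chi,\dot\chi,-\alpha n_0\chi)$. With primes denoting $\partial_\vartheta$,
$$\chi'=\frac f{1+n^2},\qquad f'=-Q\chi,\qquad Q=\frac{B_\beta}{\alpha^2}+n_0n .$$
This system gives the upper bound on $\lambda$.

Let $(\chi_c,f_c)$ and $(\chi_s,f_s)$ be the solutions with data $(1,0)$ and $(0,1)$ at $\vartheta=0$. The coefficients are even in $\vartheta$, so the monodromy matrix has determinant $1$ and trace $4\chi_c(\pi)f_s(\pi)-2$. We show that this trace is at most $-4$ for large $\sigma$.

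Let $\vartheta_1\in(\pi/2,3\pi/4)$ be the zero of $Q$, and put $r(\vartheta)=\int_0^\vartheta(1+n^2)^{-1}$. We have $n\ge\sigma/2$ on $[0,\pi/4]$, and $\sigma/2\le|n'|\le\sigma$ on $[\pi/4,\vartheta_1]$. Hence
$$
r(\tfrac\pi4)\le\frac{\pi}{\sigma^{2}},\qquad r(\vartheta_1)-r(\tfrac\pi4)\ge\frac{\pi}{4\sigma},\qquad r\lesssim\frac1{\sigma(1+\max(n,0))}\ \text{ on }[0,\vartheta_1].
$$
In particular $\int_0^{\vartheta_1}Qr\lesssim1/\sigma$. Since $|\chi-\chi(0)|\le r\sup|f|$, every solution satisfies, on $[0,\vartheta_1]$,
$$\Big|f(\vartheta)-f(0)+\chi(0)\int_0^\vartheta Q\Big|\lesssim\sigma^{-1}\sup_{[0,\vartheta_1]}|f| .$$

It follows that $f_s\ge1/2$ on $[0,\vartheta_1]$, and so $\chi_s(\vartheta_1)>0$. It also follows that $f_c=-\int_0^\vartheta Q+O(1)$. Thus $|f_c|\lesssim\sigma$ on $[0,\vartheta_1]$, and $f_c\le-7\sigma$ on $[\pi/4,\vartheta_1]$. Therefore
$$\chi_c(\vartheta_1)\le1+O(\sigma^{-1})-\tfrac{7\pi}4\le-1 .$$

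On $[\vartheta_1,\pi]$ we have $Q\le0$, so a solution whose two components have the same sign grows in absolute value. Hence $f_s(\pi)\ge1/2$ and $\chi_c(\pi)\le-1$. ∎

Let $A_\sigma(\vartheta)$ be the matrix of (3.5) minus the damping $\Lambda(1+n^2)I$, where $0<\Lambda\le1$. For $\sigma\geq\sigma_1$ its Floquet growth rates are $\mu$, $\mu-\lambda$ and $\mu-2\lambda$, where
$$\mu(\sigma)=\lambda(\sigma)-\Lambda\big(1+n_0^2+\sigma^2/2\big).$$
Put $M=2+\sup\{|A_\sigma(\vartheta)|:\ \sigma\le\sigma_1,\ \Lambda\le1,\ \vartheta\in\mathbb R\}$.

**Lemma 3.2.** *There are $\Lambda\in(0,1)$ and $\sigma_*>\sigma_1$ such that*
$$\mu>0\ \text{ on }[\sigma_1,\sigma_*),\qquad\mu(\sigma_*)=0>\mu'(\sigma_*),\qquad\int_{\sigma_1}^{\sigma_*}\mu\,d\sigma\ge10M\sigma_1 .$$
*The system $\dot\Phi=A_{\sigma_*}\Phi$ has a real $4\pi$-periodic solution $\Phi$ such that the $\vartheta$-mean $\overline{\Phi_1\Phi_2}$ is not zero.*

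*Proof.* The function $\lambda/(1+n_0^2+\sigma^2/2)$ is positive and tends to zero. By Sard's theorem it has arbitrarily small regular values. Let $\Lambda$ be one of them, and let $\sigma_*$ be the first zero of $\mu$. Then $\mu'(\sigma_*)<0$. Since $\mu\ge\lambda_0/2$ on $[\sigma_1,c\Lambda^{-1/2}]$, the integral condition holds when $\Lambda$ is small.

Let $\Phi$ be the top Floquet solution at $\sigma_*$. Its multiplier is $-1$, and $\Phi_1\not\equiv0$ because $\chi\not\equiv0$. Multiply the first equation by $\Phi_1$ and average:
$$(\beta-1)\overline{\Phi_1\Phi_2}=\Lambda\,\overline{(1+n^2)\Phi_1^2}>0. \qquad∎$$

### 3.3 The primary wave and the principal part

From now on $\Lambda$ and $\sigma_*$ are fixed, and
$$R=\lfloor(\Lambda/\nu)^{1/2}\rfloor\asymp L^{5/2},\qquad\sigma(t)=\frac{\sigma_*t}{t_*},\qquad\epsilon_p=\frac{\sigma_*}{2t_*},\qquad\vartheta=\alpha t+2X .$$
The primary wave is the exact solution of (3.2)–(3.3) given by $\bar u=0$, $Z=0$ and
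$$\psi_p=\alpha\epsilon_p\,e^{-4\nu(t+t^3/3)}e^{i\vartheta},\qquad\zeta_p=\epsilon_p\sin2X+\int_0^t\operatorname{Re}\psi_p\,ds .$$
Write $U_p$ and $\mathbf n_p$ for the corresponding $\bar U$ and $\mathbf n$. For $t\le L$ and bounded $\operatorname{Im}X$,
$$\mathbf n_p=(0,n)+O(L^{-1}),\qquad\nabla_L\psi_p=(0,-i\alpha\sigma e^{i\vartheta})+O(L^{-1}),\qquad\nu R^2=\Lambda+O(L^{-1}),$$
where $n=n_0+\sigma(t)\cos\vartheta$.

Linearize (3.3) at this solution and replace $G$ by $\mathbf n_p$. The result is the *principal part*
$$\partial_tZ=\mathcal AZ,\qquad\mathcal A=\mathcal A^\circ(t,X)+\nu R^2(1+\mathbf n_p\cdot\mathbf n_p)\partial_\phi^2,$$
where $\mathcal A^\circ$ is a $3\times3$ matrix. Up to $O(L^{-1})$ we have $U_3'=-nv_2$ and
$$(1+n^2)\pi=-\beta nv_1+2\dot nv_2-\alpha\theta',\qquad \dot n=-\alpha\sigma\sin\vartheta .$$
Substituting into (3.3) gives (3.5). So on the harmonics $m=\pm1$,
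$$\mathcal A=A_{\sigma(t)}(\vartheta)+O(L^{-1}).\tag{3.6}$$

Define $t_0$ by $\sigma(t_0)=\sigma_1$, and put
$$w(t)=\exp\int_{t_*}^t\mu(\sigma(s))\,ds\quad(t_0\le t\le L),\qquad w(t)=w(t_0)e^{-M(t_0-t)}\quad(0\le t\le t_0).$$
By Lemma 3.2, $\mu(\sigma(t))\asymp(t_*-t)/L$ on $[t_0,L]$. Hence $w\le1$, and $w$ increases on $[0,t_*]$. The values $w(t_1)$ and $w(t_2)$ are negligible, and
$$w(t_0)\le e^{-10Mt_0},\qquad\int_{t_1}^{t_2}w^2\,dt\asymp L^{1/2}.\tag{3.7}$$

**Lemma 3.3.** *Let $S_m(t,s,X)$ be the propagator of $\mathcal A$ on the $m$-th harmonic. There is $\rho_0\in(0,1)$ such that the following hold for $|\operatorname{Im}X|\le2\rho_0$.*

1. *For $0\le s\le t\le L$, we have $|S_m(t,s)|\lesssim\frac{w(t)}{w(s)}e^{-c(m^2-1)(t-s)}$.*
2. *For $0\le t\le s\le t_0$, we have $|S_{\pm1}(t,s)|\le e^{(M-1)(s-t)}$.*
3. *On $[t_0,L]$ the equation for $m=\pm1$ has a solution $Z^\flat(t,X)$, holomorphic in $X$ and real for real $X$, with $|Z^\flat|\lesssim w$ and*
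$$Z^\flat=w(t)\big(\Phi(\vartheta)+O(D/L)\big)\quad\text{on }[t_1,t_2].$$

*Proof.* Take the strip so thin that $\operatorname{Re}(1+\mathbf n_p\cdot\mathbf n_p)\ge1/2$, and so that the matrix (3.6) has norm at most $M-1$ for $t\le t_0$. This proves 2, and it proves 1 on $[0,t_0]$ for $m=\pm1$. The propagator $S_m$ is $S_1$ times the scalar $\exp\big(-(m^2-1)\nu R^2\int_s^t(1+\mathbf n_p\cdot\mathbf n_p)\big)$. So it remains to treat $m=1$ on $[t_0,L]$.

For $\sigma\in[\sigma_1,\sigma_*+1]$ the multipliers over the period $4\pi$ are positive and simple. Hence there is a real $4\pi$-periodic Floquet basis $P(\sigma,\vartheta)$, smooth in $\sigma$ and holomorphic in $\vartheta$ on a strip, whose first column at $\sigma_*$ is $\Phi$. It is $2\pi$-periodic in $X$. By (3.6), $Y=P^{-1}Z$ solves
$$\partial_tY=\big(\operatorname{diag}(\mu,\mu-\lambda,\mu-2\lambda)+O(L^{-1})\big)Y .$$
This proves 1.

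Take $Y(t_0)=(1,0,0)$. Because $\lambda\ge\lambda_0$, a cone $|Y_2|+|Y_3|\le CL^{-1}|Y_1|$ is invariant. In it, $\partial_t\log Y_1=\mu+O(L^{-1})$. So $Z^\flat=PY/Y_1(t_*,X)$ satisfies 3. ∎

## 4. The proof of Theorem 1.1

The main step is the following proposition, proved in sections 5 and 6.

**Proposition 4.1.** *For $1\le W\le L^2$ there is a real function $U^a=\bar U+U'$ of the form (3.1) on $[0,t_3]$, with divergence-free velocity, such that:*

**(a)** *Each spatial derivative of $U^a$ is bounded by a power of $L$, and $U^a$ solves (1.2) up to an exponentially small error. The $x$-mean of $\bar u_2$ is zero.*

**(b)** *With analytic norms taken at radius $\rho_0/4$,*
$$\int_0^{t_3}\|\nabla U^a\|_{L^\infty}dt=o(K),\qquad\int_0^{t_3}\big(\|u_2^a\|_{L^\infty}+\|\bar u_1\|_1+L\|\bar u_2\|_1\big)dt=o(1).$$

**(c)** *$\bar U(0)=U_p(0)$. The function $U'(0)$ and its derivatives are $O(e^{-cL})$, and $U'(0)$ is exponentially small for $|y|\ge W+1$.*

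**(d)** *For some number $q_*$ with $|q_*|\asymp q$, uniformly in space,*
$$\omega(t_3)=q_*\,g(y)^2\big(\cos(X+Ly)+\cos2(X+Ly)\big)+o(q).$$

We also need a weighted energy estimate. Put $\varpi(y)=1/\cosh(\kappa(y-y_0))$.

**Lemma 4.2.** *Let $u$ be bounded, Lipschitz and divergence-free. Let $E=(e,E_4)$ be bounded with bounded derivatives, with $\nabla\cdot e=0$ and*
$$\partial_tE+y\partial_xE+u\cdot\nabla E+e\cdot\nabla\tilde U+\mathbb ME+(\nabla p,0)=\nu\Delta E+\mathcal E .$$
*Suppose that every Fourier mode $(k,l)$ in $(x,z)$ that occurs in the second component of $e$ satisfies $|(k,l)|\ge2\kappa$. Then*
$$\frac d{dt}\|\varpi E\|_{L^2}\lesssim\big(1+\|\nabla u\|_{L^\infty}+\|\nabla\tilde U\|_{L^\infty}+\kappa\|u_2\|_{L^\infty}+\nu\kappa^2\big)\|\varpi E\|_{L^2}+\|\varpi\mathcal E\|_{L^2}.$$
*If $E$ has zero mean in $z$, the $z$-mean of $\mathcal E$ may be discarded.*

*Proof.* Multiply by $\varpi^2E$ and use $|\varpi'|\le\kappa\varpi$. Only the pressure term $\int p\,E_2\,\partial_y\varpi^2$ needs comment.

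Since $\operatorname{div}(u\cdot\nabla e)=\operatorname{div}(e\cdot\nabla u)$, we have $\Delta p=\operatorname{div}f$ with
$$|f|\lesssim(1+|\nabla u|+|\nabla\tilde U|)|E|+|\mathcal E| .$$
Only the modes that occur in $E_2$ contribute. On such a mode the map $f\mapsto p$ has a kernel bounded by $Ce^{-|(k,l)||y-y'|}$. Hence $\kappa\|\varpi p_{k,l}\|_{L^2}\lesssim\|\varpi f_{k,l}\|_{L^2}$, and the estimate follows. ∎

*Proof of Theorem 1.1.*

**Step 1: the short waves stay localized.** The function $E=U'$ satisfies the equation of Lemma 4.2 with $u=u^a$ and $\tilde U=\bar U$. Its error is the sum of a $z$-independent term and an exponentially small term. Its vertical frequencies satisfy $|l|\ge R\geq2K$.

Take $\kappa=K$ and $|y_0|\ge W+2$. By (c), the weighted norm is initially $O(e^{-cK})$. By (b), the Grönwall factor is $e^{o(K)}$. Interpolating with the derivative bounds in (a), we find that $U'$ is exponentially small for $|y|\ge W+2$ and $t\le t_3$.

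**Step 2: cutting off the primary wave.** Let $\chi(y)$ be a smooth cutoff that equals $1$ for $|y|\le W+4$ and $0$ for $|y|\ge W+5$. Solve
$$\partial_t\psi_c+\bar u\cdot\nabla_L\psi_c=\nu\Delta_L\psi_c+i\alpha\psi_c,\qquad\psi_c(0)=(\chi-1)\psi_p(0).$$
In the variables $(X,Ly)$ the transporting field is $(\bar u_1-t\bar u_2,L\bar u_2)$. By (b), each of its derivatives is bounded in $L^1_tL^\infty$. The diffusion has coefficients independent of space. So the maximum principle bounds every derivative of $\psi_c$ in these variables by $CL^{-1}$. In particular $|\nabla_L\psi_c|\lesssim1$.

The weighted estimate with $\kappa=K$, now without pressure, shows that $\psi_c$ is exponentially small for $|y|\le W+3$. Put
$$U^b=U^a+(0,0,\operatorname{Re}\psi_c,\operatorname{Im}\psi_c).$$
The new error terms in (1.2) are $\operatorname{Re}\psi_c\,\partial_zU'$ and the real and imaginary parts of $v\cdot\nabla_L\psi_c$. They are exponentially small by Step 1. Thus $U^b$ satisfies (a) and (b).

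Define the datum, with $v$ and $\theta'$ taken at $t=0$, by
$$U_{\rm in}=\chi U_p(0)+\big(\chi v,\ -\partial_z^{-1}\operatorname{div}_{x,y}(\chi v),\ \chi\theta'\big).$$
It is smooth, has divergence-free velocity and is supported in $|y|\le W+5$. By (c), $\|U_{\rm in}\|_{W^{N,\infty}}\le C_NL^{-1}$, and $U_{\rm in}-U^b(0)$ is exponentially small.

**Step 3: the exact solution.** Let $U$ be the smooth solution with this datum, and put $E=U-U^b$. Suppose that $\|E\|_{W^{1,\infty}}\le1$ on $[0,T]$, with $T\le t_3$. The standard estimate
$$\tfrac d{dt}\|U\|_{H^6}\lesssim(1+\|\nabla U\|_{L^\infty})\|U\|_{H^6}$$
gives $\|U\|_{H^6}\le e^{o(K)}$.

The $(x,z)$-mean of $E_2$ vanishes. So Lemma 4.2 applies with $\kappa=1/2$, and it gives $\|\varpi E\|_{L^2}\lesssim e^{-cK}$ for every $y_0$. Interpolation on unit slabs yields $\|E\|_{W^{1,\infty}}\lesssim e^{-c'K}$.

By continuity, $U$ exists and obeys this bound on $[0,t_3]$. Every Leray solution equals $U$ on that interval.

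**Step 4: the Orr amplification.** For a Leray solution, put
$$\varphi=g_0(y/\ell)\cos\big(x+(L-t)y\big),\qquad J(t)=\int(u_1\partial_y\varphi-u_2\partial_x\varphi),\qquad \mathcal N=\sup_{t_3\le t\le L}\|u(t)\|_{L^2(|y|\le\ell)} .$$
Since $J=\int(\partial_xu_2-\partial_yu_1)\varphi$, Step 3 and (d) give $|J(t_3)|\gtrsim q\ell$. At $t=L$ the gradient of $\varphi$ is bounded, so $|J(L)|\lesssim\ell^{1/2}\mathcal N$.

Test the momentum equation with $(\partial_y\varphi,-\partial_x\varphi,0)$. Because $(\partial_t+y\partial_x)\varphi=0$, the inviscid linear terms add up to $(\beta-1)\int u\cdot\nabla\varphi=0$. On $[t_3,L]$ the $j$-th derivatives of $\varphi$ are $O(L^{j/5})$. Hence
$$|J'|\lesssim L^{2/5}\mathcal N^2+\nu L^{3/5}\ell^{1/2}\mathcal N .$$
Integrating over this interval, which has length $L^{1/5}$, we obtain
$$q\ell\lesssim\ell^{1/2}\mathcal N+L^{3/5}\mathcal N^2 .$$
Since $L^{3/5}q\to0$, this forces $\mathcal N\gtrsim q\ell^{1/2}=\nu^{19/100}\ell^{1/2}$. ∎

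## 5. Estimates during the amplification

### 5.1 The truncated system

Write $\psi=\psi_p+b$ and $\zeta=\zeta_p+\zeta_1$. We make three changes in (3.2)–(3.3):

- we replace $G$ by $G_\Pi=\mathbf n+R^{-1}\partial_\phi^{-1}\nabla_L\Pi$;
- we replace $Z$ by $\Pi Z$ everywhere except in $\partial_tZ-\mathcal AZ$;
- we apply $\Pi$ to the right-hand sides.

With $v$, $\theta'$ and $U_3'$ computed from $\Pi Z$ and $G_\Pi$, the system becomes
$$
\begin{aligned}
\partial_tZ-\mathcal AZ&=\Pi\big(-\bar u\cdot\nabla_L\Pi Z+\mathcal R+\partial_\phi^2\mathcal V\big),\\
(\partial_t-\nu\Delta_L)\omega&=-\operatorname{curl}_L\operatorname{div}_L\Sigma,\\
(\partial_t-\nu\Delta_L-i\alpha)b&=F_b,\\
\partial_t\zeta_1&=\operatorname{Re}b+F_\zeta ,
\end{aligned}\tag{5.1}
$$
where
$$
\begin{aligned}
\mathcal R&=-(F_1,F_2,F_4)-(G_\Pi\pi,0)-\mathcal A^\circ\Pi Z,\\
\mathcal V&=\nu R^2(G_\Pi\cdot G_\Pi-\mathbf n_p\cdot\mathbf n_p)\Pi Z,\\
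\Sigma&=\Pi\big(\bar u\otimes\bar u+\langle v\otimes v\rangle\big),\\
F_b&=-\Pi\big[\bar u\cdot\nabla_L\psi_p+\operatorname{div}_L\big(\bar ub+\langle v(U_3'+i\theta')\rangle\big)\big],\\
F_\zeta&=\Pi\big[n_0\bar u_2-\bar u\cdot\nabla_L\zeta_p-\operatorname{div}_L(\bar u\zeta_1)\big].
\end{aligned}
$$
The unknowns $\bar u$, $b$ and $\zeta_1$ start from zero, so their spectrum stays in the range of $\Pi$. Let $\mathcal HZ$ be the part of the right-hand side of the first equation that is linear in $Z$ when $\bar u=b=\zeta_1=0$.

**Lemma 5.1.** *Let $\rho\le\rho_0$ and $\mathsf m=\|(\bar u,b,\zeta_1)\|_1$. Suppose that $L\mathsf m\le L^{-1/10}$ and $L\|\zeta_1\|_2\le1$. Then $1+G_\Pi\cdot G_\Pi$ is boundedly invertible in $\|\cdot\|_0$, we have $\|U'\|_1\lesssim\|\Pi Z\|_1$, and*
$$
\begin{aligned}
\|\mathcal R\|_0+\|\mathcal V\|_0&\lesssim L\mathsf m\|Z\|_0+L^{-3/2}\|\Pi Z\|_1+L\|\Pi Z\|_1^2,\\
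\|\mathcal V\|_j&\lesssim\big(L\|\zeta_1\|_{j+1}+L^{-1/6}\big)\|Z\|_j\qquad(j=0,1).
\end{aligned}\tag{5.2}
$$
*The quadratic term comes only from $\mathcal R$. Moreover, the right-hand side of the first equation in (5.1) differs from $\mathcal HZ$ by at most $L^C(\mathsf m+\|Z\|_0)\|Z\|_0$ in $\|\cdot\|_0$. The same bounds hold in the norms $\|\cdot\|_{j,I}$, with time weights distributed among the factors.*

*Proof.* The symbol of $R^{-1}\partial_\phi^{-1}\nabla_L\Pi$ is $O(L^{-3/2}d)$, and it is also $O(L^{-3/2}K)=O(L^{-1/6})$. We have
$$\|\mathbf n-\mathbf n_p\|_j\lesssim L\|\zeta_1\|_{j+1},\qquad\|\nabla_L(\bar U-U_p)\|_0\lesssim L\mathsf m .$$
The functions $\mathbf n_p$, $\nabla_LU_p$ and $(1+\mathbf n_p\cdot\mathbf n_p)^{-1}$ have bounded norms. A Neumann series gives the invertibility. The bound on $U'$ and the second line of (5.2) follow directly.

In the terms linear in $Z$, first replace $(\mathbf n,\bar U)$ by $(\mathbf n_p,U_p)$. This costs $L\mathsf m\|Z\|_0$. Then replace $G_\Pi$ by $\mathbf n_p$, using the resolvent identity for the inverse. Each resulting term is a bounded operator applied to $R^{-1}\partial_\phi^{-1}\nabla_L\Pi(h\,\Pi Z)$, where $h$ is a bounded holomorphic function of $X$. This costs $L^{-3/2}\|\Pi Z\|_1$. What remains cancels against the principal part.

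In the quadratic part of $F$ each factor carries at most one derivative. So this part is $O(L\|v\|_1\|U'\|_1)$. The bound on the difference from $\mathcal HZ$ follows because $d\lesssim K$ on the range of $\Pi$. ∎

Thus (5.1) is an ordinary differential equation in the Banach space defined by $\|\cdot\|_0$ at radius $\rho_0/4$, with $|m|\le K$. Its solution continues while it stays bounded and the hypotheses of Lemma 5.1 hold. The right-hand sides have bounded spectrum, so all norms used below are finite and depend continuously on the final time.

**Lemma 5.2.** *Let $\rho\le\rho_0$ decrease linearly by $\rho_0/8$ over an interval $[t',t'+T]\subset[0,L]$, and let $I$ be an initial subinterval. If $\partial_tZ-\mathcal AZ=f_1+\partial_\phi^2f_2$, then*
$$\|Z/w\|_{1,I}\lesssim\frac{\|Z(t')\|_1}{w(t')}+T\|(f_1,f_2)/w\|_{0,I}+\|f_2/w\|_{1,I}.$$

*Proof.* By Lemma 3.3, the $k$-th Fourier coefficient of $S_m(t,s,\cdot)$ is bounded by
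$$Ce^{-2\rho_0|k|}\,\frac{w(t)}{w(s)}\,e^{-c(m^2-1)(t-s)} .$$
Insert this in Duhamel's formula. For $f_1$, and for the harmonics $|m|=1$ of $f_2$, use
$$\int_{t'}^td\,e^{-(\rho(s)-\rho(t))d}\,ds\lesssim T .\tag{5.3}$$
For the other harmonics of $f_2$, use $m^2\int_0^\infty e^{-c(m^2-1)s}ds\lesssim1$. ∎

**Lemma 5.3.** *Let $0\le t'\le t\le L$.*

1. *If $\omega$ solves the second equation of (5.1), for any $\Sigma$, with zero data at $t'$, then*
$$|\hat{\bar u}(t)|+\int_{t'}^t|\hat{\bar u}_2|\,ds\lesssim d\,\big(L+(t-t')^2\big)\int_{t'}^t|\hat\Sigma|\,ds .$$
2. *Summing over the two frequencies $\pm(k,\eta)$,*
$$|\hat b(t)|+|\hat\zeta_1(t)|\lesssim|\hat b(t')|+|\hat\zeta_1(t')|+\int_{t'}^t\big(|\hat F_b|+|\hat F_\zeta|\big)ds .$$

*Proof.* We have $|\hat\omega(t)|\lesssim\int|\xi_s|^2|\hat\Sigma(s)|ds$ and $|\xi_s|^2\le2|\xi_t|^2+2k^2(t-s)^2$. For $k\ne0$,
$$|\hat{\bar u}|=\frac{|\hat\omega|}{|\xi_t|},\qquad|\hat{\bar u}_2|=\frac{|k||\hat\omega|}{|\xi_t|^2},\qquad\int_{\mathbb R}\frac{dt}{|\xi_t|^2}=\frac\pi{k^2}.$$
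Together with $|k|\le|\xi_t|\lesssim Ld$, these give 1. For $k=0$ we have directly $|\hat{\bar u}|\lesssim|\eta|\int|\hat\Sigma|$.

In 2, the bound on $b$ is Duhamel's formula. The same bound holds for $\int b\,dt$, because the integral of $e^{i\alpha t}$ against a decreasing factor with values in $[0,1]$ is $O(1/\alpha)$. ∎

### 5.2 The initial data and the interval $[0,t_1]$

For $t\geq t_0$ put
$$Z^0=a\,Z^\flat(t,X)\,g(y)\big(1+\cos(X+Ly)\big)\cos\phi .$$
It solves $\partial_tZ^0=\mathcal AZ^0$. By (2.1), $\|Z^0/w\|_{j,I}\lesssim a$.

Let $Z^{\rm lin}$ solve $\partial_tZ^{\rm lin}=(\mathcal A+\mathcal H)Z^{\rm lin}$ on $[0,t_1]$, with $Z^{\rm lin}(t_0)=Z^0(t_0)$. It contains only the harmonics $m=\pm1$. On these, $\mathcal H$ has norm $O(L^{-1/6})$ in $\|\cdot\|_0$.

Solving backward with Lemma 3.3(2), at radius $\rho_0$, gives
$$\|e^{-M(t_0-t)}Z^{\rm lin}\|_{0,[0,t_0]}\lesssim w(t_0).\tag{5.4}$$
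Solving forward with Lemmas 5.1 and 5.2, while the radius decreases to $7\rho_0/8$, gives
$$\|(Z^{\rm lin}-Z^0)/w\|_{1,[t_0,t_1]}\lesssim\big(L\cdot L^{-3/2}+L^{-1/6}\big)a\lesssim aL^{-1/6}.\tag{5.5}$$
By (3.7), these two bounds imply $\|Z^{\rm lin}/w^{3/4}\|_{1,[0,t_1]}\lesssim1$ at radius $7\rho_0/8$.

We solve (5.1) with $Z(0)=Z^{\rm lin}(0)$. This datum is $O(e^{-cL})$.

**Localization of the datum.** The operator $\mathcal A+\mathcal H$ does not couple different values of $\eta$. For $|\eta|<KL$ it depends on $\eta$ only through $R^{-1}(\eta-kt)$. So the backward solution operator extends holomorphically to the complex disc $|\eta|<KL$, with the same bound. Moreover,
$$|\hat g(\eta)|\lesssim W\exp\Big(W|\operatorname{Im}\eta|-\frac{\operatorname{Re}(\eta^2)}{2K}\Big).$$
In the Fourier inversion formula, move the part $|\operatorname{Re}\eta|\le KL/2$ of the contour to $\operatorname{Im}\eta=K\operatorname{sgn}y$. For $|y|\ge W+1$ the integrand there carries the factor $e^{-K(|y|-W)+K/2}\le e^{-K/2}$. The other parts of the contour contribute $O(e^{-cKL^2})$. So $Z(0)$ is exponentially small for $|y|\ge W+1$.

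**The nonlinear solution.** Let the radius decrease from $7\rho_0/8$ to $3\rho_0/4$ on $[0,t_1]$. On an initial subinterval $I$, assume that
$$\|(Z-Z^{\rm lin},\bar u,b,\zeta_1)/w\|_{1,I}\le1 .$$
Then every nonlinear term is bounded by $L^Cw^{3/2}$.

Since $w$ is increasing, Lemma 5.3 bounds first $\bar u$, and then $b$ and $\zeta_1$, by $L^Cw^{3/2}$. Next apply Lemma 5.2 to $Z-Z^{\rm lin}$. The term $\mathcal H(Z-Z^{\rm lin})$ is absorbed as in (5.5). So the left side of the assumption is at most $L^Cw(t_1)^{1/2}$, which is negligible.

The solution therefore exists on $[0,t_1]$. At $t_1$, the functions $\bar u$, $b$ and $\zeta_1$ are negligible in every norm $\|\cdot\|_j$, and
$$\|(Z-Z^0)(t_1)\|_1\lesssim aL^{-1/6}w(t_1).$$

### 5.3 The interval $[t_1,t_2]$

Let the radius decrease from $3\rho_0/4$ to $5\rho_0/8$. On an initial subinterval $I$, assume that
$$\|(Z-Z^0)/w\|_{1,I}\le a,\qquad\|(\bar u,b,\zeta_1)\|_{1,I}\le L^{-1.8},\qquad\|\zeta_1\|_{2,I}\le L^{-1.25}.\tag{5.6}$$

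**The short waves.** Lemmas 5.1 and 5.2, with $T=2D$, give
$$\|(Z-Z^0)/w\|_{1,I}\lesssim a\Big[L^{-1/6}+D\big(L^{-0.8}+L^{-3/2}+La\big)+L^{-1/4}\Big]\lesssim aL^{-1/6}.\tag{5.7}$$

**The mean flow.** The stress $\Sigma$, and the fluxes under $\operatorname{div}_L$ in $F_b$ and $F_\zeta$, are $O(a^2)$ in $\|\cdot\|_{1,I}$. The data at $t_1$ contribute negligible amounts. By Lemma 5.3(1) and (5.3), both $\hat{\bar u}$ and $\int_{t_1}^t|\hat{\bar u}_2|ds$ are $O(D^3a^2)$ in $\|\cdot\|_{1,I}$.

In $\bar u\cdot\nabla_L\psi_p$ and $\bar u\cdot\nabla_L\zeta_p$, the coefficient of $\bar u_1$ is $O(L^{-1})$ and the coefficient of $\bar u_2$ is $O(1)$. So Lemma 5.3(2) and (5.3) give
$$\|(\bar u,b,\zeta_1)\|_{1,I}\lesssim D^3a^2+DLa^2\lesssim L^{-1.84}\log^3L .\tag{5.8}$$
Finally, integrate the equation for $\zeta_1$ directly and use (5.3):
$$\|\zeta_1\|_{2,I}\lesssim DL^{-1.8}\big(1+L\|\zeta_1\|_{2,I}\big)\lesssim L^{-1.3}\log L .$$

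All three bounds in (5.6) are improved, so they hold on $[t_1,t_2]$.

**The stress.** By (5.7), (5.8) and Lemma 3.3(3), we can write $\Sigma=\Pi\Sigma^0+\Sigma^1$, where
$$
\begin{gathered}
\Sigma^0_{ij}=\tfrac12a^2w(t)^2g(y)^2\big(1+\cos(X+Ly)\big)^2\,\Phi_i(\vartheta)\Phi_j(\vartheta)\qquad(i,j=1,2),\\
\|\Sigma^1\|_{1,[t_1,t_2]}\lesssim a^2L^{-1/6}.
\end{gathered}\tag{5.9}
$$

## 6. Estimates after the amplification

In this section the radius is at most $\rho_0/2$. So the bounds of section 5.3 hold with any fixed number of additional factors $d$. Put
$$\delta(t)=L^{-1.8}+L^{-3}(t-t_1)^2\lesssim L^{-1.11}\qquad(t_2\le t\le t_3).$$

### 6.1 The vorticity left by the short waves

Write $\omega=\omega^{\rm I}+\omega^{\rm II}+\omega^{\rm III}$, and split $\bar u$ accordingly. The first two parts solve the second equation of (5.1), with zero data at $t_1$ and with stresses that act only on $[t_1,t_2]$:

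- for $\omega^{\rm I}$ the stress is $\Pi\Sigma^0$, with $\Phi_i\Phi_j$ replaced by its mean $\overline{\Phi_i\Phi_j}$;
- for $\omega^{\rm II}$ the stress is $\Sigma^1$.

**The part $\omega^{\rm III}$ is negligible at $t_2$.** Apart from the negligible data at $t_1$, it is driven by the harmonics of $\Phi_i\Phi_j$ that oscillate like $e^{ip\alpha t/2}$ with $p\ne0$. Integrate by parts repeatedly in Duhamel's formula. The boundary terms contain $w(t_1)^2$ or $w(t_2)^2$. Each derivative of $w^2$ gains a factor $D/L$. Each derivative of the heat factor gains $\nu L^2K^2=L^{-1/3}$, and the symbol of $\operatorname{curl}_L\operatorname{div}_L$ is a quadratic polynomial in $t$. So $\omega^{\rm III}(t_2)$ and $\bar u^{\rm III}(t_2)$ are negligible.

**The part $\omega^{\rm I}$.** Its frequencies are $(k,kL+\eta')$ with $|k|\le2$. By (3.7), its Fourier transform is bounded by $Ca^2L^{1/2}(\tau+|\eta'|)^2|\widehat{g^2}(\eta')|$.

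By (2.1), the range $|\eta'|\ge L^{1/5}/2$ is negligible. In the remaining range, $|\xi_t|\asymp L-t$ for $k\ne0$ and $t\le t_3$. For $k=0$ the velocity is $O(a^2L^{1/2})$. Hence, on $[t_2,t_3]$,
$$
\begin{gathered}
\|\omega^{\rm I}\|_3\lesssim q,\qquad\|\nabla_L\omega^{\rm I}\|_2\lesssim q\tau=L^{-0.005},\\
\|\bar u^{\rm I}(t)\|_2+\int_{t_2}^t\|\bar u_2^{\rm I}\|_2\,ds\lesssim\frac q{L-t}\lesssim L^{-0.04}\delta(t).
\end{gathered}\tag{6.1}
$$
For the last inequality, consider separately the cases $L-t\ge\tau/2$ and $L^{1/5}\le L-t\le\tau/2$.

The leading term of $-\operatorname{curl}_L\operatorname{div}_L\Sigma$ is $(\partial_y-t\partial_X)^2\Sigma_{12}$. On $[t_1,t_2]$ we have $L-t=\tau(1+o(1))$, and the heat factor is $1+o(1)$. Also $(1+\cos s)^2=\frac32+2\cos s+\frac12\cos2s$. Therefore
$$
\begin{gathered}
\omega^{\rm I}(t_3)=q_*\,g^2\big(\cos(X+Ly)+\cos2(X+Ly)\big)+o(q),\\
q_*=-a^2\tau^2\,\overline{\Phi_1\Phi_2}\int_{t_1}^{t_2}w^2\,dt .
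\end{gathered}\tag{6.2}
$$
By Lemma 3.2 and (3.7), $|q_*|\asymp q$.

**The part $\omega^{\rm II}$.** By (5.9), we have $Da^2L^{-1/6}\le L^{-3.005}$, and Lemma 5.3(1) applies with $(t-t_1)^2\ge L$. Hence
$$\|\omega^{\rm II}\|_3\lesssim L^{-1.005},\qquad\|\bar u^{\rm II}(t)\|_2+\int_{t_2}^t\|\bar u_2^{\rm II}\|_2\,ds\lesssim L^{-0.005}\delta(t).\tag{6.3}$$

### 6.2 The bootstrap on $[t_2,t_3]$

Let the radius solve
$$\rho(t_2)=\rho_0/2,\qquad\dot\rho=-\gamma\log L,\qquad\gamma=\|\bar u_1\|_2+L\|\bar u_2\|_2+L^{-3/2}.$$
This equation is Lipschitz in $\rho$, because $\bar u$ has bounded spectrum. On an initial subinterval of $[t_2,t_3]$, assume that
$$\|\bar u(t)\|_2+\int_{t_2}^t\|\bar u_2\|_2\,ds\le\delta(t),\qquad\|(b,\zeta_1)\|_2\le\delta(t)\log L,\qquad\|Z\|_0\le w(t_2)^{1/2}.\tag{6.4}$$
By section 5.3, these bounds hold strictly at $t_2$.

They imply $\int_{t_2}^t\gamma\lesssim L\delta(t)\lesssim L^{-0.11}$, so $\rho\ge3\rho_0/8$. The hypotheses of Lemma 5.1 hold. Because of the truncation, the terms in $\Sigma$ and $F_b$ that are quadratic in $Z$ are negligible in every norm $\|\cdot\|_j$.

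We use two facts. First, $\|\bar u\cdot\nabla_Lf\|_j\lesssim\gamma\|f\|_{j+1}$ for $j\le2$. Second, if $|\hat f(t)|\lesssim|\hat f_0|+\int_{t_2}^t|\hat h|\,ds$, then Fubini's theorem gives
$$\|f(t)\|_j+\log L\int_{t_2}^t\gamma\|f\|_{j+1}\,ds\lesssim\|f_0\|_j+\int_{t_2}^t\|h\|_j\,ds,\tag{6.5}$$
where $f_0$ is measured at the initial radius.

**The horizontal flow.** The source of $\omega^{\rm III}$ is $h=-\Pi(\bar u\cdot\nabla_L\omega)$ plus a negligible term. By (6.1) and (6.3),
$$\|\bar u\cdot\nabla_L\omega\|_2\lesssim q\|\bar u_1\|_2+q\tau\|\bar u_2\|_2+L^{-1.005}\gamma+\gamma\|\omega^{\rm III}\|_3 .$$
The last term is absorbed in (6.5). The interval has length at most $\tau$, so
$$\|\omega^{\rm III}(t)\|_2+\int_{t_2}^t\|h\|_2\,ds\lesssim L^{-0.005}\delta(t).\tag{6.6}$$

For $k\ne0$ we have $|\hat{\bar u}|\le|\hat\omega|$ and $\int|k||\xi_t|^{-2}dt\le\pi$. So on these modes (6.6) also bounds $\|\bar u^{\rm III}\|_2+\int\|\bar u_2^{\rm III}\|_2\,ds$.

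For $k=0$, the source of $\bar u_1^{\rm III}$ is the $X$-mean of $\Pi(\bar u_2\omega)$ plus a negligible term. Since $\|\omega\|_2\lesssim q$, it contributes $O(q\delta)$.

Together with (6.1) and (6.3), this improves the first bound in (6.4).

**The temperature, the vertical velocity and the phase.** Up to a negligible term,
$$\|F_b\|_2+\|F_\zeta\|_2\lesssim L^{-1}\gamma+\gamma\|(b,\zeta_1)\|_3 .$$
Lemma 5.3(2), (6.5) and (5.8) give $\|(b,\zeta_1)\|_2\lesssim\delta(t)$. This improves the second bound.

**The short waves.** Let $f$ be the right-hand side of the first equation in (5.1). Now $\mu<0$. The Fourier bound in the proof of Lemma 5.2, together with Fubini's theorem, gives
$$
\|Z(t)\|_0+\int_{t_2}^t\Big(\gamma\log L\,\|Z\|_1+|\mu|\,\|Z\|_0+\|(\partial_\phi^2+1)Z\|_0\Big)ds\lesssim\|Z(t_2)\|_0+\int_{t_2}^t\|f\|_0\,ds .
$$
The operator that defines $\mathcal V$ commutes with $\partial_\phi$. Write $\partial_\phi^2=(\partial_\phi^2+1)-1$ and apply Lemma 5.1:
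$$\|f\|_0\lesssim\gamma\|Z\|_1+\big(L\delta\log L+LK^2\|Z\|_0\big)\|Z\|_0+o(1)\,\|(\partial_\phi^2+1)Z\|_0 .$$
Since $D\le t-t_*\le\tau$, we have
$$L\delta(t)\log L=\big(L^{-0.8}+L^{-2}(t-t_1)^2\big)\log L=o\Big(\frac{t-t_*}L\Big)=o(|\mu|).$$
The factor $LK^2\|Z\|_0$ is negligible. So every term of $f$ is absorbed, and $\|Z(t)\|_0\lesssim aw(t_2)$. This improves the third bound.

Hence (6.4) holds on $[t_2,t_3]$.

### 6.3 Proof of Proposition 4.1

Take the solution of (5.1) constructed above. Define $U^a$ by (3.1), with $U'=(v,-G\cdot v,\theta')$, using the untruncated $Z$ and $G$. Its velocity is exactly divergence-free.

**(a)** At radius $3\rho_0/8$, all the unknowns, the function $\pi$ from (5.1), and the right-hand sides have norms $O(L^C)$. This bounds the derivatives of $U^a$.

Insert these functions into (3.2) and (3.3). Each error is a differential expression with polynomially bounded coefficients, in which some factor has the form $(1-\Pi)f$ with $f$ polynomially bounded in an analytic norm. Such errors are exponentially small. The error in the equation for $\zeta$ enters (1.2) multiplied by $R\partial_\phi U'$, so it too is exponentially small. By (3.4), the same holds for the error in the third momentum equation.

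**(b)** We have $\|\nabla\bar U\|_{L^\infty}\lesssim1$ throughout. The function $U'$ and its gradient are negligible outside $[t_1,t_2]$. Inside this interval, $|U'|\lesssim a$ and $|\nabla U'|\lesssim Ra$. Therefore
$$\int_0^{t_3}\|\nabla U^a\|_{L^\infty}dt\lesssim L+RaD\lesssim L^{1.33}\log L=o(K).$$
The second integral in (b) is $O(aD+DL^{-0.8}+L^{-0.11})$, by (5.6) and (6.4).

**(c)** This was proved in section 5.2.

**(d)** By (6.3) and (6.6), $\|(\omega^{\rm II}+\omega^{\rm III})(t_3)\|_{L^\infty}\lesssim L^{-1}=o(q)$. Now apply (6.2). ∎
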